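\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Optimal decay rates for large discontinuous solutions]
{Optimal Decay Rates for Large Discontinuous Solutions to Conservation Laws with Diffusion-Type Terms of Regularity-loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
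We study scalar conservation laws on $\R^n$ with a diffusion-type term of index $s>1$, which is the regularity-loss range. The known decay theory concerns small data with many derivatives. We prove $L^2$ decay for entropy solutions with bounded, mildly localized data that have no regularity. The flux is nondegenerate of order $d$ at the origin, and the data may be arbitrarily large when it is a polynomial. For $n=1$ we find the exact rate for all $s$ and $d$. It is the heat rate if and only if $(s-1)(d-2)\le1$, hence for every $s$ in the Burgers case, and otherwise it is $t^{-(2s-1)/(4d(s-1))}$. For $n\ge2$ the heat rate holds if $(s-1)(nd-1)\le1$ and fails if $(s-1)(nd-2)>1$. The linearized equation has no uniform decay on the same class of data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
This paper concerns the Cauchy problem
\begin{equation}\label{CP}
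\left\{\begin{array}{l}
\pa_tu+\na\cdot f(u)=\Delta P_su,\quad x\in\R^n,\ t>0,\\[2mm]
u|_{t=0}=u_0,
\end{array}\right.
\end{equation}
where $P_s$ is the Fourier multiplier $m(\xi)^{-s}$, $m(\xi)\sim1+|\xi|^2$ and $s>1$. The flux is smooth and normalized by $f(0)=f'(0)=0$. A high frequency $\xi$ is damped only at the rate $|\xi|^{-2(s-1)}$, so linear decay estimates cost derivatives. Duan, Ruan and Zhu \cite[Theorem 1.2]{DRZ} proved that
\[
\|\na^ku(t)\|_{L^2}\le C(1+t)^{-\frac n4-\frac k2}
\]
for low orders $k$, provided that $u_0$ is small in $H^N\cap L^1$ with $N\ge N_0(n,s)$. Here $N_0\to\infty$ as $s\to\infty$.

Our aim is to remove both the smallness and the regularity from the estimate with $k=0$. Solutions may then contain shocks, and they are understood in the entropy sense. We make two assumptions throughout.
\begin{itemize}
\item[$(\mathcal M)$] $m$ is smooth and even, $m(\xi)\ge m_0\lag\xi\rag^2$ with $m_0>0$, and $|\pa^\alpha m(\xi)|\le C_\alpha\lag\xi\rag^{2-|\alpha|}$.
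\item[$(\mathcal F)$] The vectors $f''(0),\dots,f^{(d+1)}(0)$ span $\R^n$ for some $d$. We take the least such $d$.
\end{itemize}
The data are measured in the norm
\[
\|u_0\|_X=\|u_0\|_{L^1}+\|u_0\|_{L^\infty}+\sup_{R\ge1}R^{\frac n2}\|u_0\|_{L^2(|x|>R)},
\]
whose last term scales like the $L^1$ norm. If $f$ is a polynomial, we call every $M>0$ \emph{admissible}. For other fluxes, $M>0$ is admissible if it is small in terms of $f,m,s$. Set
\[
\CN_M(t)=\sup\big\{\|u(t)\|_{L^2}^2:\ \|u_0\|_X\le M\big\},\qquad
\ga_*=\frac{2s-1}{2d(s-1)} .
\]
As shown in Section \ref{sec.basic}, each such datum has a unique global entropy solution, which is bounded uniformly in time.

In one dimension the rate is determined completely.

\begin{theorem}[case of $n=1$]\label{thm.1}
Let $n=1$, $s>1$, and let $M$ be admissible. There are $c,C>0$ such that for all $t\ge0$,
\[
c(1+t)^{-\ga}\le\CN_M(t)\le C(1+t)^{-\ga},\qquad\ga=\min\{\tfrac12,\ga_*\}.
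\]
Thus $\|u(t)\|_{L^2}\le C(1+t)^{-1/4}$ holds on the ball $\|u_0\|_X\le M$ if and only if $(s-1)(d-2)\le1$.
\end{theorem}

In several dimensions we have the following.

\begin{theorem}[case of $n\ge2$]\label{thm.2}
Let $n\ge2$, $s>1$, and let $M$ be admissible.

\noindent(i) If $(s-1)(nd-1)\le1$, then
\[
c(1+t)^{-\frac n2}\le\CN_M(t)\le C(1+t)^{-\frac n2}.
\]
(ii) If $(s-1)(nd-2)>1$, then this upper bound is false. More precisely, $\CN_M(t)\ge c(1+t)^{-\ga'}$ with $\ga'=\max\{\ga_*,\frac n{n+1}\}<\frac n2$.
\end{theorem}

\begin{remark}
The decay is a nonlinear effect. For $f=0$, the data $\phi(x)\cos\la x_1$ with $\la\to\infty$ show that $\inf_t\CN_M(t)>0$. The exponent $\ga_*$ has a simple meaning. At time $t$ the frequencies above $\la=t^{1/(2s-2)}$ have not yet been damped. In the least nonlinear direction, a wave of this frequency and of amplitude $B$ has broken if $t\la B^d\gg1$. The surviving amplitude is therefore $t^{-\ga_*}$, and this is also the energy carried by unit $L^1$ norm.
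\end{remark}

\begin{remark}
Admissibility of $M$ is used only to bound $u$ in $L^\infty$. The upper bounds thus apply to every bounded solution with data in $X$, for any flux satisfying $(\mathcal F)$. The smoothness of $m$, the condition $(\mathcal F)$ and the last term of $\|\cdot\|_X$ are not assumed in \cite{DRZ}. We do not know whether that term can be dropped. For $n\ge2$ we also leave open the range $\frac1{nd-1}<s-1\le\frac1{nd-2}$, and the exact rate beyond it.
\end{remark}

\subsection{Applications and related literature}
For $s=2$ and $m=(1+\xi^2+\xi^4)^{1/2}$, problem \eqref{CP} includes the hyperbolic-elliptic system
\[
u_t+(u^2/2)_x+q_x=0,\qquad\pa_x^4q-\pa_x^2q+q+u_x=0
\]
of Hosono and Kawashima \cite{HK}. For integers $s\ge2$ and $m=(1+\xi^{2s})^{1/s}$ one gets the systems of Kubo and Kawashima \cite{KK}. These papers treat small smooth data. Theorem \ref{thm.1} gives their rate $t^{-1/4}$ for every $u_0\in X$. With $s=2$, the same rate holds for the fluxes $u^3$ and $u^4$, while for $u^5$ the sharp rate is $t^{-3/16}$. For $n=2$ and $f=(u^2/2,u^3/3)$, the rate $t^{-1/2}$ holds for $s\le4/3$ and fails for $s>3/2$.

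Large data have been studied outside the regularity-loss range. Wang, Wang and Xu \cite{WWX} constructed large classical solutions when the dissipation has order at least one. Jin, Li and Fang \cite{JLF} proved large-data decay for $s<1$ with a smoothed flux, and noted that their decay results for $s\ge1$ need small data. For $s=1$, the radiating gas model has an $L^1$ contraction and a maximum principle; see \cite{Se,IP}. For $s>1$ the operator $\Delta P_s$ is a convolution with an integrable kernel of mean zero, and both tools are lost. For the Timoshenko and Euler-Maxwell systems, the regularity needed for optimal decay was lowered in \cite{XMK,XK}, still for small classical solutions. We know of no earlier decay rate for large or discontinuous solutions of \eqref{CP} with $s>1$.

We use the kinetic formulation and velocity averaging of Lions, Perthame and Tadmor \cite{LPT}. The De Giorgi iteration for conservation laws and the anisotropic rescaling are taken from Silvestre \cite{Si}. We also use Schonbek's Fourier splitting \cite{Sc}, interaction identities of the kind found in Tartar \cite{Ta} and Golse and Perthame \cite{GP}, and the extra phase variable of nonlinear geometric optics \cite{JMR}. The main new steps are the estimates of Section \ref{sec.diss}, which bound all frequencies by the low ones and the energy, and the substitute for the $L^1$ bound in Lemma \ref{lem.Phi}.

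\subsection{Notations and arrangement of the paper}
We write $\|\cdot\|_p$ for the $L^p(\R^n)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\lag x\rag=(1+|x|^2)^{1/2}$. Constants may depend on $n,s,m,f,M$, but not on the solution. Put
\[
\be=2(s-1),\qquad\nu=d\ \text{ if }n=1,\qquad\nu=1\ \text{ if }n\ge2 .
\]
Then $\ga_*=(1+\be)/(d\be)$, and $|f'(v)|\le C|v|^\nu$ for bounded $v$.

Let $\Pi_\la$ be a smooth even Fourier cutoff equal to one for $|\xi|\le\la$ and to zero for $|\xi|\ge2\la$. Set $\pi_\la=\Pi_\la-\Pi_{\la/2}$ and $U=\Pi_1u$. We fix an even mollifier $\varrho\ge0$ supported in the unit ball and put $\varrho_\de=\de^{-n}\varrho(\cdot/\de)$. Convolutions act in $x$. Finally, $\zeta_R=\zeta_1(\cdot/R)$, where $0\le\zeta_1\le1$ is smooth, vanishes for $|x|\le1/2$ and equals one for $|x|\ge1$.

Section \ref{sec.basic} contains the basic estimates, and Section \ref{sec.diss} treats the high frequencies. The upper bounds are proved in Section \ref{sec.decay} and the lower bounds in Section \ref{sec.low}. A local lemma is proved in the Appendix.

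\section{Basic estimates}\label{sec.basic}

\subsection{The linear operator}
Write $A=-\Delta P_s=\Ga^*\Ga$ with $\Ga=\na P_{s/2}$, and let $a(\xi)$ be the symbol of $A$. Both operators have smooth symbols of negative order, so their kernels are integrable against every power of $\lag x\rag$. For $|\xi|\sim\la$ one has $a\sim a_\la:=\min\{\la^2,\la^{-\be}\}$ and $|\pa^\alpha a|\le Ca_\la\la^{-|\alpha|}$. Integration by parts gives, for any fixed $N$ and $j=0,1$,
\begin{equation}\label{kernel}
|\na^jAe^{-tA}\pi_\la v|\le C\la^ja_\la e^{-cta_\la}\,k_\la*|v|,\qquad k_\la(x)=\la^n\lag\la x\rag^{-N}.
\end{equation}
For $R\ge1$ we use the weights
\[
\om=\min\{\lag x\rag,R\}^n,\qquad\om_1=\om^{1-1/n}.
\]
The choice $R=1$ gives $\om=1$. Uniformly in $R$,
\begin{equation}\label{weight}
\om(x+y)\le C\lag y\rag^n\om(x),\qquad|\om(x+y)-\om(x)|\le C|y|\lag y\rag^{n-1}\om_1(x).
\end{equation}

\begin{lemma}\label{lem.lin}
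Uniformly in $R\ge1$,
\begin{gather}
\|\om Av\|+\|\om\na\Pi_1v\|\le C\|\om\Ga v\|,\label{l1}\\
\lag Av,\om^2v\rag\ge\tfrac12\|\om\Ga v\|^2-C\|\om_1v\|^2,\label{l2}\\
\lag Av,\zeta_R^2v\rag\ge-CR^{-2}\|\lag\na\rag^{-s}v\|^2.\label{l3}
\end{gather}
If $0<\ell\le1$, and $\tilde\varrho$ is supported in a fixed ball with $\|\na^j\tilde\varrho\|_1\le C_j\ell^{-j}$ for all $j$, then
\begin{equation}\label{l4}
\|\om\,\tilde\varrho*(v-\Pi_1v)\|^2\le C\ell^{-\be}\|\om\Ga v\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weight}, $\|\om(k*v)\|\le C\|\lag x\rag^nk\|_1\|\om v\|$. This gives \eqref{l1}. For $\la\ge2$ one has $\tilde\varrho*\pi_\la v=k*\Ga v$ with $\|\lag x\rag^nk\|_1\le C\la^{\be/2}\min\{1,(\la\ell)^{-N}\}$. Summing over dyadic $\la$ gives \eqref{l4}.

For a real function $\zeta$,
\[
\lag Av,\zeta^2v\rag=\|\Ga(\zeta v)\|^2+\tfrac12\lag[\zeta,[\zeta,A]]v,v\rag .
\]
If $\zeta=\om$, then \eqref{weight} bounds both the last term and $\|[\Ga,\om]v\|^2$ by $C\|\om_1v\|^2$, which proves \eqref{l2}. If $\zeta=\zeta_R$, put $\phi=1-\zeta_1$. Up to a constant, the Fourier transform of $[\zeta,[\zeta,A]]v$ is the integral of $\hat\phi(\eta)\hat\phi(\eta')\hat v(\xi-\frac{\eta+\eta'}R)$ against the second difference of $a$ with steps $\eta/R$ and $\eta'/R$. Since $|\na^2a|\le C\lag\xi\rag^{-2s}$ and $\hat\phi$ decays rapidly, \eqref{l3} follows.
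\end{proof}

\subsection{Entropy solutions}
Regard $F=-Au$ as a source term. For a given source, Kruzhkov's theory \cite{Kr} provides an entropy solution, with the usual $L^1$ stability and $L^\infty$ estimates. Since $A$ is bounded on $L^1$ and $L^\infty$, Picard iteration gives a global entropy solution $u\in C([0,\infty);L^1)$ of \eqref{CP}, with
\begin{equation}\label{exp}
\|u(t)\|_p\le e^{C(t-t')}\|u(t')\|_p,\qquad t\ge t',\quad p=1,\infty.
\end{equation}
Kruzhkov's inequality tested with $\lag x\rag^{-n-1}$ shows that it is unique among entropy solutions bounded on finite time intervals.

By the kinetic formulation \cite{LPT}, there is a measure $\mu(t,x,v)\ge0$ such that
\begin{gather}
(\pa_t+f'(v)\cdot\na)\one_{v<u}=\pa_v\mu+F\de_{v=u},\label{kin}\\
\pa_t\eta(u)+\na\cdot q(u)=\eta'(u)F-\int\eta''(v)\,\mu(dv),\qquad q'=\eta'f'.\label{ent}
\end{gather}
Let $\bar\mu=\int\mu(dv)$, $\CD=\bar\mu+|\Ga u|^2dxdt$ and $E(t)=\|u(t)\|^2$. The choice $\eta=u^2/2$ gives
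\begin{equation}\label{energy}
E(t_1)-E(t_2)=2\CD([t_1,t_2]\times\R^n).
\end{equation}
Duhamel's formula gives
\begin{equation}\label{four}
|\hat u(t,\xi)|\le M+|\xi|J(t),\qquad J(t)=\int_0^t\|f(u)\|_1\,dt'.
\end{equation}

\subsection{Rescaling and a uniform bound}
By $(\mathcal F)$ and Gaussian elimination, there are a basis $(e_j)$ and integers $1\le d_1<\dots<d_n=d$ such that
\[
f'(v)=\sum_j\big(v^{d_j}+O(v^{d_j+1})\big)e_j .
\]
For small $B>0$, define $L_Be_j=B^{d_j}e_j$ and $b_B(v)=L_B^{-1}f'(Bv)$. Then $b_B\to\sum v^{d_j}e_j$ in $C^\infty_{loc}$ as $B\to0$. If $f$ is a polynomial, we do the same for large $B$, using a basis in which the components of $f'$ have distinct degrees. In that case $\det L_B\ge1$.

In both cases the components of the limit and the constant $1$ are linearly independent polynomials. So, for $\sigma^2+|\xi|^2=1$, one of finitely many derivatives of $\sigma+b_B(v)\cdot\xi$ is bounded away from zero at each $v\in[-4,4]$. The standard sublevel estimate (see \cite[Sections 2.3 and 3]{Si}) gives $\theta\in(0,1]$ with
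\begin{equation}\label{sub}
|\{|v|\le4:\ |\sigma+b_B(v)\cdot\xi|\le\eps\}|\le C\eps^\theta .
\end{equation}
This holds uniformly for $B\le B_1$, where $B_1\le1$ is a fixed dyadic number, and also for all large $B$ in the polynomial case. We call these values of $B$ \emph{levels}.

Given a level $B$, a time scale $\tau>0$ and a center $(t_0,x_0)$ with $t_0\ge5\tau$, set
\[
w(t,x)=B^{-1}u(t_0+\tau t,\,x_0+\tau L_Bx).
\]
Then $w$ satisfies \eqref{kin} and \eqref{ent} with velocity $b_B$, source $G=\tau F/B$ and a measure $\tilde\mu$. The mass of $\tilde\mu$ on a set is $\tau B^{-2}(\tau^{n+1}\det L_B)^{-1}$ times the mass of $\mu$ on the corresponding set. Let $Q_r=(-r,r)^{n+1}$.

\begin{lemma}\label{lem.loc}
The following statements hold uniformly in $B$, $\tau$ and the center.

\noindent(i) Let $S=\int_{Q_4\cap\{|w|>1\}}(1+|G|)+\tilde\mu(Q_4\times\R)$. For $0<\eps<1$ and $\de\le\de(\eps)$,
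\[
|Q_2\cap\{|w|>2\}|\le\eps S+C\int_{Q_4\cap\{|w|>1/\eps\}}|w|+C\int_{Q_4\cap\{|w|>1\}}|\varrho_\de*w| .
\]
(ii) For $r>1$ and $\Lambda\ge1$ there is $\de\in(0,1)$ with the following property. If $\|w\|_{L^\infty(Q_5)}+\|G\|_{L^r_tL^\infty_x(Q_5)}\le\Lambda$ and $\|w\|_{L^\infty(Q_1)}>4$, then $\int_{Q_4}|\varrho_\de*w|\ge\de$.
\end{lemma}

The proof is in the Appendix. A first consequence is

\begin{lemma}\label{lem.inf}
If $M$ is admissible, then $\sup_{t\ge0}\|u(t)\|_\infty\le C$.
\end{lemma}

\begin{proof}
By admissibility there is a level $B$ for which $M/B$ and $M^2/(B^2\det L_B)$ are as small as we need. By \eqref{exp}, $|u|\le4B$ for $t\le5$. Suppose that this bound holds up to a time $T\ge5$, and rescale at $(T,x_0)$ with $\tau=1$. By \eqref{exp}, $w$ and $G$ are bounded on $Q_5$ by a constant depending only on $A$. Also $\int_{Q_5}w^2\le10M^2/(B^2\det L_B)$ by \eqref{energy}. The conclusion of Lemma \ref{lem.loc}(ii) therefore fails, and so $|w|\le4$ on $Q_1$. As $x_0$ is arbitrary, the bound extends to time $T+1$.
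\end{proof}

\section{Dissipative property of the nonlinear equation}\label{sec.diss}

In this section $I=[t_-,t_+]$ is any time interval, and constants do not depend on it. Define
\[
p_0=2+\frac{2d\be}{2+\be},\qquad p_*=2+\frac{d\be}{1+\be}=2+\frac1{\ga_*}.
\]
The hypothesis of Theorem \ref{thm.2}(i) is equivalent to $p_0\le2+2/n$.

\subsection{A weighted estimate in all dimensions}

\begin{lemma}\label{lem.co}
Assume that $n=1$ or $p_0\le2+2/n$. For $p\ge p_0$ put
\begin{gather*}
V(B)=\int_I\int_{|u|>B}\om^2,\\
H=\sup_I\|\om u\|^2+\int_{I\times\R^n}\om^2d\CD+\int_I\int|U|^p\om^2 .
\end{gather*}
Then $\sup_{B>0}B^pV(B)\le CH$. If $p>p_0$, then also $\int_I\int|u|^p\om^2\le CH$.
\end{lemma}

\begin{proof}
For dyadic $B\le B_1$ take $\tau=B^{-d\be/(2+\be)}\ge1$ and $\ell=\tau B^d\le1$. Then
\[
\tau^2=\ell^{-\be}=B^{2-p_0},\qquad\|\tau L_B\|\le C\tau B^\nu\le C .
\]
In particular, $\om$ is comparable to a constant on each rescaled box. In the original variables $\varrho_\de$ becomes a mollifier $\tilde\varrho$ to which \eqref{l4} applies, with constants depending on $\de$.

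Take $\eps$ dyadic. Integrate Lemma \ref{lem.loc}(i) against $\om(x_0)^2dx_0dt_0$ over the centers at distance at least $5\tau$ from the ends of $I$. The two strips of width $7\tau$ at the ends contribute at most $C\tau B^{-2}H$ to $V(2B)$. On the right-hand side use $|G|\le1+\tau^2B^{-2}F^2$ and
\[
|\tilde\varrho*u|\le2\eps B+\tilde\varrho*(|U|\one_{|U|>\eps B})+(\eps B)^{-1}|\tilde\varrho*(u-U)|^2 .
\]
By \eqref{l1} and \eqref{l4}, this yields
\[
V(2B)\le C\eps V(B)+C\sum_{2^j\ge1/\eps}2^jV(2^jB)+\frac CB\int_I\int_{|U|>\eps B}|U|\om^2+C_\eps B^{-p_0}H .
\]
Let $Z$ be the $\ell^\infty$ norm of $(B^pV(B))_{B\in2^{\mathbb Z}}$, or its $\ell^1$ norm if $p>p_0$. It is finite, because $u$ is bounded and $V(B)\le B^{-2}\int_I\|\om u\|^2$. The finitely many nonzero terms with $B>2B_1$ are controlled by $V(2B_1)$. Multiplying the last inequality by $B^p$ and taking norms, we get $Z\le C(\eps+\eps^{p-1})Z+C_\eps H$. It remains to fix $\eps$ small.
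\end{proof}

\subsection{The sharp estimate for $n=1$}
The exponent $p_0$ comes from estimating $F$ by the dissipation. In one dimension we can estimate the lower frequencies of $F$ through the equation instead.

\begin{lemma}\label{lem.sharp}
Let $n=1$, $p\ge p_*$ and $H=E(t_-)+\int_I\|U\|_p^p$. Then for every $B>0$,
\[
|\{(t,x)\in I\times\R:\ |u|>B\}|\le CB^{-p}H .
\]
\end{lemma}

\begin{proof}
For dyadic $B\le B_1$ set $\ell_B=B^{d/(1+\be)}$ and $\tau_B=\ell_B^{-\be}=B^{2-p_*}$, so that $\tau_BB^d=\ell_B$. Let $Q_B(z)$ be the open box centered at $z$ with half-sides $\tau_B$ and $\ell_B$. Let $\Omega_B$ be the set of $z=(t,x)\in I\times\R$ such that
\[
\operatorname{dist}(t,\pa I)\ge20\tau_B,\qquad\|u\|_{L^\infty(Q_B(z))}>4B .
\]
We prove $|\Omega_B|\le C_0B^{-p}H$ by downward induction on $B$. This suffices, since the part of $\{|u|>4B\}$ in the two end strips has measure at most $C\tau_BB^{-2}E(t_-)\le CB^{-p}H$.

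Fix $B$ and write $\tau=\tau_B$, $\ell=\ell_B$ and $W=C_0B^{-p}H$. Write $\tau_j,\ell_j$ for the scales belonging to $2^jB$.

\emph{Step 1. Larger amplitudes.} Choose $M_0\ge4$ with $|u|\le M_0B_1$. Let $j_0$ be a large integer, so that in particular $\tau_j\le\tau/2$ for $j\ge j_0$. For such $j$ let $S_j$ be the set of $(t,x)\in I\times\R$ with
\[
\operatorname{dist}(t,\pa I)\ge14\tau,\qquad M_02^jB<|u|\le M_02^{j+1}B,
\]
and put $u_j=u\one_{S_j}$. The set $S_j$ is empty if $2^jB\ge B_1$, so the induction needs no separate starting case.

If $z$ is a density point of $S_j$, then $Q_{2^jB}(z)\subset\Omega_{2^jB}$. By induction, $|S_j|\le|\Omega_{2^jB}|\le2^{-jp_*}W$. Take a maximal disjoint family of these boxes, with centers $(t_i,x_i)$. It has at most $2^{-jp_*}W/(\tau_j\ell_j)$ members, and the doubled boxes cover $S_j$ up to a null set.

Take $N=d+3$ in \eqref{kernel}, fix $1<r<p_*/(p_*-1)$, and let $\la$ run over $\ell^{-1}2^{\mathbb Z}$. Define
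\[
g(t)=\sum_{j\ge j_0}\ \sum_{\la<1/\ell_j}\la\int_{-\infty}^ta_\la e^{-c(t-t')a_\la}k_\la*|u_j(t')|^{d+1}dt' .
\]
Since $(2^jB)^{d+1}/\ell_j=2^{j(p_*-1)}B/\tau$, Young's inequality gives
\begin{equation}\label{g}
\|g\|_{L^r(\R^2)}\le C\frac B\tau W^{1/r}\sum_{j\ge j_0}2^{j(p_*-1-p_*/r)} .
\end{equation}
Call $(t_0,x_0)$ \emph{exceptional} if one of the following holds:
\begin{itemize}
\item[(a)] $|t_0-t_i|\le12\tau$ and $|x_0-x_i|\le12\cdot2^j\ell_j$ for some $j\ge j_0$ and some center of the $j$th family;
\item[(b)] the Hardy-Littlewood maximal function of $\sum_j|u_j(t_0-6\tau)|$ exceeds $B$ at $x_0$;
\item[(c)] $\int_{|t-t_0|<5\tau}g(t,x_0)^rdt>\tau(B/\tau)^r$.
\end{itemize}
As $\tau/\tau_j=2^{j(p_*-2)}$, case (a) has measure at most $C2^{-j_0}W$. By the weak $(1,1)$ inequality, case (b) has measure at most $C2^{(1-p_*)j_0}W$. Case (c) has measure at most $10(\tau/B)^r\|g\|_{L^r}^r$, and the series in \eqref{g} converges. We can therefore fix $j_0$, independently of $B$ and $C_0$, so that the exceptional set has measure at most $W/2$.

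\emph{Step 2. The source near the other points.} Let $(t_0,x_0)\in\Omega_B$ be nonexceptional. Consider $|t-t_0|\le6\tau$ and $|x-x_0|\le5\ell$. Since (a) fails, the section of $S_j$ at time $t$ lies at distance at least $5\cdot2^j\ell_j$ from $x$, up to null sets. Hence
\begin{equation}\label{near}
|u(t,x)|\le CB,\qquad k_\la*\one_{S_j}(t,x)\le C2^{-j(d+2)}\quad\text{for }\la\ge1/\ell_j .
\end{equation}
At these times, also $|u-\sum_ju_j|\le CB$ on all of $\R$.

Now let $|t-t_0|\le5\tau$. By \eqref{kernel} and \eqref{near},
\[
\sum_{\la>1/\ell}|A\pi_\la u(t,x)|\le CB\sum_{\la>1/\ell}\la^{-\be}\le CB/\tau .
\]
For $\la\le1/\ell$ we apply Duhamel's formula from $t_1=t_0-6\tau$:
\[
|A\pi_\la u(t)|\le Ca_\la e^{-c\tau a_\la}k_\la*|u(t_1)|
+C\la\int_{t_1}^ta_\la e^{-c(t-t')a_\la}k_\la*|u(t')|^{d+1}dt' .
\]
Here $k_\la(x-\cdot)\le Ck_\la(x_0-\cdot)$. The first terms sum to at most $CB/\tau$, because (b) fails and $\sum_\la a_\la e^{-c\tau a_\la}\le C/\tau$.

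In the integrals, $u-\sum u_j$ contributes at most $CB^{d+1}/\ell=CB/\tau$. By \eqref{near}, so do all the terms $u_j$ with $\la\ge1/\ell_j$. The remaining terms are bounded by $Cg(t,x_0)$. Thus
\[
|F(t,x)|\le CB/\tau+Cg(t,x_0).
\]

\emph{Step 3. Conclusion.} Since (c) fails, Lemma \ref{lem.loc}(ii) applies at $(t_0,x_0)$, with $\Lambda$ independent of $B$ and $C_0$. So the mean of $|\varrho_{\de\ell}*u|$ over the fourfold box around $(t_0,x_0)$ is at least $cB$. Split $u=U+(u-U)$. By the inequalities of Jensen and Chebyshev and by \eqref{l4}, the set of such centers has measure at most
\[
CB^{-p}\int_I\|U\|_p^p+CB^{-2}\ell^{-\be}\int_I\|\Ga u\|^2\le C_1B^{-p}H .
\]
Therefore $|\Omega_B|\le W/2+C_1B^{-p}H$. The choice $C_0=2C_1$ closes the induction.
\end{proof}

A bound $|\{|u|>B\}|\le CB^{-p}H$ on $I\times\R^n$ for all $B$ implies
\begin{equation}\label{layer}
\int_I\int_{|u|>B}|u|^r\le CB^{r-p}H,\qquad2\le r<p .
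\end{equation}
If $n=1$ and $p\ge6$, then $\|U\|_p^p\le C\|U\|_6^6\le C\|U\|^4\|U_x\|^2$, so that $H\le CE(t_-)$. Splitting at $B=t^{-1/(p-2)}$, we obtain for $n=1$
\begin{equation}\label{Lr}
\int_t^{2t}\|u\|_r^r\le Ct^{\frac{p-r}{p-2}}E(t),\qquad2<r<p,\quad p\ge\max\{6,p_*\}.
\end{equation}

\section{Time-decay rates for the nonlinear Cauchy problem}\label{sec.decay}

Section \ref{sec.diss} controls the energy at large amplitudes. To control the energy at small amplitudes we must know how far the solution spreads. The case $n=d=1$ needs an additional estimate first.

\subsection{A bound on the primitive}

\begin{lemma}\label{lem.Phi}
Let $n=d=1$ and $\Phi(t,x)=\int_{-\infty}^xu(t,y)dy$. Then $\sup_{t\ge0}\|\Phi(t)\|_\infty\le C$.
\end{lemma}

\begin{proof}
After a reflection in $x$ we may assume $f''(0)>0$. The primitive satisfies
\begin{equation}\label{HJ}
\Phi_t+f(u)+A\Phi=0 .
\end{equation}
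Put $K(T)=1+\sup_{t\le T}\|\Phi(t)\|_\infty$. By \eqref{exp}, $K(T)\le Ce^{CT}$.

Fix a level $B$ with $f''\ge c>0$ on $[-4B,4B]$. Suppose that $|u|\le4B$ fails on $(j,j+1)\times\R$ for an integer $j\ge5$. Then Lemma \ref{lem.loc}(ii) with $\tau=1$ gives $\int_{j-4}^{j+4}\|\tilde\varrho*u\|_\infty dt\ge c$ for a fixed mollifier $\tilde\varrho$. But $\|\tilde\varrho*u\|_\infty^4\le C\|u\|^2\|\Ga u\|^2$ is integrable in time. Hence $|u|\le4B$ outside a bounded number of unit time intervals. We call the times in these intervals \emph{bad} and the others \emph{good}.

\emph{Step 1. Two interaction estimates.} Let $\eta(u)=u^2/2$, $q'=uf'$ and $q(0)=0$. For $|u|,|v|\le4B$,
\begin{align*}
\mathcal T(u,v)&:=(u-v)(q(u)-q(v))-(f(u)-f(v))(\eta(u)-\eta(v))\\
&=\frac12\int_v^u\!\!\int_v^u(\sigma-\sigma')(f'(\sigma)-f'(\sigma'))\,d\sigma d\sigma'\ge c|u-v|^4 .
\end{align*}
By \eqref{ent} and \eqref{HJ}, in the sense of measures in $t$,
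\[
\frac d{dt}\int\Phi\eta=\int\mathcal T(u,0)-\int\Phi\,d\bar\mu-\lag\Ga(\Phi u),\Ga u\rag-\lag\eta,A\Phi\rag .
\]
Here $\|A\Phi\|\le C\|\Ga u\|$. Also $\|[\Ga,\Phi]u\|\le C\|u\|_4^2$, because $\|\Phi-\Phi(\cdot-z)\|_4\le|z|\|u\|_4$. At bad times, $\int(|\mathcal T(u,0)|+u^4)\le CE$. Thus \eqref{energy} and Young's inequality give
\begin{equation}\label{L4}
\int_{t_1}^{t_2}\|u\|_4^4\le CK(t_2)E(t_1).
\end{equation}

For $0<y\le1$ put $\chi(z)=\frac1{2y}e^{-|z|/y}$ and $k=y\chi\operatorname{sgn}z$, so that $k'=\de_0-\chi$. Write $u^z=u(\cdot-z)$. Since $\chi$ is even and $k$ is odd,
\begin{align*}
\frac d{dt}\int\eta\,(k*u)={}&\frac12\iint\chi(z)\mathcal T(u,u^z)\,dzdx-\int k*u\,d\bar\mu\\
&-\frac12\iint k(z)F\,(u-u^z)^2dzdx .
\end{align*}
One has $\|k*u\|_\infty\le Cy$, and the last term is at most $y\|F\|(\int\chi\|u-u^z\|_4^4dz)^{1/2}$. The good times in $[T,2T]$ form a set $\mathcal G$ consisting of a bounded number of intervals. Integrating over each of them and using $\varrho_y\le C\chi$, we get
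\begin{equation}\label{inc}
\int_{\mathcal G}\|u-\varrho_y*u\|_4^4\le C\int_{\mathcal G}\int\chi\|u-u^z\|_4^4\,dz\le CyE(T).
\end{equation}

\emph{Step 2. The energy in terms of $K$.} Let $K=K(T)$ and $L=\log(2+T)$. We claim that
\begin{equation}\label{EK}
N:=\sup_{t\le T}(1+t)^{1/2}E(t)\le CK^{3/2}L .
\end{equation}
Let $1\le t\le T$. By \eqref{L4} and the Cauchy-Schwarz inequality on dyadic intervals, $\int_0^t\|u\|_3^3\le C\sqrt KNL$. Testing \eqref{ent} with $\zeta_R^2$ and using \eqref{l3}, we find
\[
\sup_{t'\le t}\|\zeta_Ru(t')\|^2\le CR^{-1}(1+\sqrt KNL)+CR^{-2}N\sqrt t .
\]
Next test \eqref{HJ} with $1-\zeta_R^2$. Since $\|A(1-\zeta_R^2)\|_1\le C/R$, and $f(u)\ge cu^2$ at good times,
\[
\int_0^t\int(1-\zeta_R^2)u^2\le CK(R+t/R).
\]
Now use $tE(t)\le\int_0^tE$ and take $R=\Lambda L\sqrt{Kt}$ with $\Lambda\ge1$. This gives $\sqrt tE(t)\le C\Lambda K^{3/2}L+CN/\Lambda$. A large fixed $\Lambda$ yields \eqref{EK}.

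\emph{Step 3. An approximate maximum principle.} Let $\ell\ge1$, $\kappa=m(0)^{-s}$ and $\Psi=\varrho_\ell*\Phi$. Then
\begin{gather*}
\Psi_t+f(\Psi_x)-\kappa\Psi_{xx}=R_1+R_2,\\
R_1=f(\varrho_\ell*u)-\varrho_\ell*f(u),\qquad R_2=(P_s-\kappa)\pa_x(\varrho_\ell*u).
\end{gather*}
Since $m$ is smooth and even, $|m^{-s}-\kappa|\le C\xi^2$. Hence $\|R_2\|_\infty\le C\ell^{-5/2}\|\Ga u\|$.

By Taylor's formula, $|R_1(x)|$ is bounded by a constant times the variance of $u$ under $\varrho_\ell(x-\cdot)$. Split $u=v+(u-v)$, where $v=\varrho_y*u$ and $y=\ell^{-2/\be}$. By Plancherel's theorem, $\|v-v^z\|^2\le C(\ell^2+y^{-\be})\|\Ga u\|^2$ for $|z|\le2\ell$. Therefore
\begin{align*}
\|R_1\|_\infty&\le C\ell^{-1}\sup_{|z|\le2\ell}\|v-v^z\|^2+C\ell^{-1/2}\|u-v\|_4^2\\
&\le C\ell\|\Ga u\|^2+C\ell^{-1/2}\|u-v\|_4^2 .
\end{align*}
At bad times we use $\|R_1\|_\infty\le CE/\ell$ instead.

We also have $\|\Psi\|_\infty\le\|\Phi\|_\infty$ and $\|\Phi-\Psi\|_\infty\le C\sqrt{\ell E}$. The parabolic maximum principle on $[T,2T]$ and \eqref{inc} now give, with $E=E(T)$ and $\sigma=\min\{2,1/\be\}$,
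\[
K(2T)\le K(T)+C\big(\sqrt{\ell E}+\ell E+\ell^{-\sigma}\sqrt{TE/\ell}\,\big).
\]
For $T\ge1$ let $K_1=\min\{K(T),T^{1/3}\}$ and $Z=T/K_1\ge T^{2/3}$. By \eqref{EK} and $E\le M^2$, one has $E\le CK_1Z^{-1/2}L$. Take $\ell=Z^{1/2-\eps}$. Then $\ell E\le CK_1Z^{-\eps}L$ and $TE/\ell\le CK_1^2Z^\eps L$. For a small fixed $\eps$ we obtain
\[
K(2T)\le(1+CT^{-c})K(T).
\]
Iteration over $T=1,2,4,\dots$ proves the lemma.
\end{proof}

\subsection{Spatial localization}
Define
\[
\Theta(R,T)=\sup_{t\le T}\int_{|x|>R}u(t,x)^2dx,\qquad R\ge1.
\]
The first estimate is effective beyond the diffusive scale $\sqrt T$.

\begin{lemma}\label{lem.t1}
Assume that $n=1$ or $p_0\le2+2/n$. Then
\[
\Theta(R,T)\le CR^{-n}+CR^{-2n}\Big(\int_0^TE^{1/n}dt\Big)^n .
\]
\end{lemma}

\begin{proof}
Let $p=2+2\nu$, which exceeds $p_0$. We first check that
\begin{equation}\label{GN}
\int|U|^p\om^2\le CD^2,\qquad D=\|\om\na U\|+\|\om_1U\| .
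\end{equation}
For $n\ge2$, Sobolev's inequality gives
\[
\|\om U^2\|\le C\|\na(\om U^2)\|_{2n/(n+2)}\le C\|U\|_nD\le CD .
\]
For $n=1$ and $d\ge2$, one has $p\ge6$ and $\|\om U^3\|\le\|(\om U^2)_x\|_1\|U\|\le CD$. For $n=d=1$, Lemma \ref{lem.Phi} gives
\[
\int\om^2U^4=-\int(\Pi_1\Phi)(\om^2U^3)_x\le C\|\om U^2\|D .
\]
This proves \eqref{GN}. By \eqref{l1} and \eqref{weight}, $D\le C(\|\om\Ga u\|+\|\om_1u\|)$.

Let $Y=\sup_{t\le T}\|\om u\|^2+\int_{[0,T]\times\R^n}\om^2d\CD$. Test \eqref{ent} for $\eta=u^2/2$ with $\om^2$. We have
\[
|q(u)\cdot\na\om^2|\le C|u|^{2+\nu}\om\om_1\le\eps|u|^p\om^2+C_\eps u^2\om_1^2 .
\]
By \eqref{l2}, Lemma \ref{lem.co} and \eqref{GN},
\[
Y\le C\|\om u_0\|^2+C\eps Y+C_\eps\int_0^T\|\om_1u\|^2dt .
\]
A dyadic decomposition gives $\|\om u_0\|^2\le CR^n$, and H\"older's inequality gives $\|\om_1u\|^2\le Y^{1-1/n}E^{1/n}$. Hence $Y\le CR^n+C(\int_0^TE^{1/n})^n$. Finally, $\Theta(R,T)\le R^{-2n}Y$.
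\end{proof}

When $\ga_*<1/2$ we also need an estimate for $R\ll\sqrt T$. For this we subtract the part of the solution which diffuses.

\begin{lemma}\label{lem.t2}
If $n=1$, then
\[
\Theta(R,T)\le\frac CR\Big(1+\int_0^T\|u\|_{d+2}^{d+2}\,dt\Big)+C\frac{J(T)^2}{R^2}.
\]
\end{lemma}

\begin{proof}
Put $z=\Pi_{1/R}u$, $v=u-z$, $\zeta=\zeta_R$ and $J=J(T)$. By \eqref{four}, $\|z\|^2\le C(R^{-1}+R^{-3}J^2)$, and $\|\zeta v(0)\|^2\le C/R$. From \eqref{ent} with $\eta=u^2/2$ and the equations for $u$ and $z$,
\[
\frac12\frac d{dt}\|\zeta v\|^2+\lag Av,\zeta^2v\rag
\le\int\Big[q(u)(\zeta^2)_x-f(u)(\zeta^2z)_x+\zeta^2v\,\pa_x\Pi_{1/R}f(u)\Big]dx .
\]
By the inequalities of H\"older and Bernstein, the right-hand side is at most $CR^{-1}\|u\|_{d+2}^{d+2}$.

For $|\xi|\le1$, Duhamel's formula gives $\|\hat u(\cdot,\xi)\|_{L^2(0,T)}\le C(|\xi|^{-1}+J)$. Since $\hat v$ vanishes for $|\xi|\le1/R$,
\[
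\int_0^T\|\lag\pa_x\rag^{-s}v\|^2dt\le C\int_{1/R}^1(\xi^{-2}+J^2)d\xi+C\int_0^T\|\Ga u\|^2dt\le C(R+J^2).
\]
Integrating in time and applying \eqref{l3} completes the proof.
\end{proof}

\subsection{Optimal time-decay rates}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm.1} and \ref{thm.2}]
Let $\ga=\min\{1/2,\ga_*\}$ if $n=1$, and $\ga=n/2$ if $n\ge2$. Suppose that $t^\ga\CN_M(t)$ is unbounded. Then there is a sequence of solutions and times $T\to\infty$ such that, with $E=E(T)$,
\begin{equation}\label{seq}
K:=T^\ga E\to\infty,\qquad E(t)\le C(T/t)^\ga E\quad(0<t\le T).
\end{equation}
Indeed, choose $T$ to maximize $t^\ga E(t)$ on a suitable bounded interval. We suppress the index of the sequence, and $o(1)$ refers to the limit along it. We may also arrange that
\begin{equation}\label{alt}
E\to0\qquad\text{or}\qquad E(T/2)-E=o(E).
\end{equation}
To see this, suppose that $E\ge c>0$ along a subsequence. By monotonicity there is $T'\in[\sqrt T,T]$ with $E(T'/2)-E(T')\le C/\log T$. Replacing $T$ by $T'$ preserves \eqref{seq}. Put $I=[T/2,T]$.

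\emph{Step 1. The flux.} In Steps 1 and 2 we exclude the case $n=d=1$. We claim that
\begin{equation}\label{J}
J(T)^2\le CT^{\frac{n+2}2}E^{1+\frac1n}.
\end{equation}
Suppose first that $\ga=n/2$. Then
\[
J(T)\le C+C\int_1^Tt^{\frac{n-2}4}E(t)\,dt .
\]
For $n\ge2$ this follows from $|f(u)|\le Cu^2$. For $n=1$ it follows from $|f(u)|\le C|u|^3$ and \eqref{Lr} with $r=3$, $p=6$. Since $E(t)\le M^2$, \eqref{seq} implies $E(t)\le C\big((T/t)^{n/2}E\big)^{(n+1)/(2n)}$. Integration gives \eqref{J}.

Suppose next that $n=1$ and $\ga=\ga_*<1/2$. Then $d\ge3$, $\ga>1/d$ and $p_*<d+2$. Apply \eqref{Lr} with $(r,p)=(d+1,d+2)$ if $d\ge4$, and with $(r,p)=(4,6)$ and $(5,6)$ if $d=3$. Summing over dyadic times, we obtain
\begin{equation}\label{J2}
\int_0^T\|u\|_{d+2}^{d+2}\le CK,\qquad
J(T)\le\begin{cases}CK,&d\ge4,\\ C\sqrt T\,E,&d=3.\end{cases}
\end{equation}
Since $K\le\sqrt TE$, \eqref{J} follows again.

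\emph{Step 2. Low frequencies.} Split the frequencies at $|\xi|=\de/\sqrt T$. By \eqref{four}, \eqref{J} and \eqref{energy}, for any $\de>0$,
\[
\frac1{TE}\int_I\|U\|^2\le C\Big(\frac{\de^n}K+\de^{n+2}E^{1/n}+\frac{E(T/2)-E}{\de^2E}\Big).
\]
Take $\de$ large in the first case of \eqref{alt} and small in the second. It follows that
\begin{equation}\label{Usmall}
\int_I\|U\|^2=o(TE).
\end{equation}

\emph{Step 3. Large amplitudes.} Let $p=2+1/\ga$ and $h=E^{1/2}T^{-n/4}$. In all cases,
\begin{equation}\label{H}
H:=E(T/2)+\int_I\|U\|_p^p\le CE+o(1)\,TEh^{p-2}.
\end{equation}
Indeed, if $n=d=1$, then $p=4$ and $\|U\|_4^4\le C\|\Phi\|_\infty^2\|U_x\|^2$, so Lemma \ref{lem.Phi} gives $H\le CE$. In the other cases we use the Gagliardo-Nirenberg inequality in the form
\[
\int_I\|U\|_{2+4/n}^{2+4/n}\le CE^{1+2/n}.
\]
If $p\ge2+4/n$, this gives $H\le CE$. If $p<2+4/n$, interpolation with \eqref{Usmall} gives \eqref{H}.

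Now apply Lemma \ref{lem.sharp} if $n=1$, and Lemma \ref{lem.co} with $\om=1$ if $n\ge2$. Let $B=\Lambda T^{-\ga}+\de h$, where $\de\in(0,1)$ is fixed. By \eqref{layer},
\[
\int_I\int_{|u|>B}u^2\le CB^{2-p}H\le\big(C\Lambda^{-1/\ga}+o(1)\big)TE .
\]
Fix $\Lambda$, independently of $\de$, so that this is eventually at most $TE/4$. On the other hand $\int_IE(t)dt\ge TE/2$. Hence, eventually and for every $R\ge1$,
\begin{equation}\label{key}
E\le C_0E\big(K^{-1}T^{-\ga}+\de^2T^{-n/2}\big)R^n+2\Theta(R,T),
\end{equation}
with $C_0$ independent of $\de$.

\emph{Step 4. The case $\ga=n/2$.} Take $R=\de^{-1/n}\sqrt T$. By \eqref{seq}, $(\int_0^TE(t)^{1/n}dt)^n\le CT^nE$. So \eqref{key} and Lemma \ref{lem.t1} give $E\le(C\de+o(1))E$. This is a contradiction for small $\de$.

\emph{Step 5. The case $n=1$, $\ga<1/2$.} Define $R$ by
\[
R^{-1}=2C_0\big(K^{-1}T^{-\ga}+\de^2T^{-1/2}\big).
\]
By \eqref{key}, Lemma \ref{lem.t2} and \eqref{J2},
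\[
E\le C\frac KR+C\frac{J(T)^2}{R^2},\qquad\frac KR\le C\big(K^{-1}+T^{\ga-1/2}\big)E=o(E).
\]
If $d\ge4$, then $J(T)^2/R^2\le C(K/R)^2=o(E)$. If $d=3$, then $\ga>1/3$ and
\[
J(T)^2/R^2\le C\big(T^{1-4\ga}+\de^4E^2\big)\le C(K^{-1}+\de^4)E .
\]
Both cases are contradictory for small $\de$. The upper bounds are proved.
\end{proof}

\section{Optimality of the rates}\label{sec.low}

Choose a unit vector $e$ orthogonal to $e_1,\dots,e_{n-1}$, so that $e\cdot f'(v)=O(v^d)$. Fix a real Schwartz function $\phi$ with $\phi(0)=1$ and with $\hat\phi$ supported in the unit ball.

\begin{lemma}\label{lem.low}
There is $\eps>0$ with the following property. Let $T,R\ge1$, $\la\ge0$ and $0<B\le1$ satisfy
\[
TB^\nu/R+T\la B^d\le\eps,\qquad Ta(\xi)\le\eps\quad\text{for }|\xi-\la e|\le1/R .
\]
Then $u_0=B\phi(x/R)\cos(\la e\cdot x)$ satisfies $\|u_0\|_X\le CBR^n$, and its solution satisfies $E(T)\ge cB^2R^n$.
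\end{lemma}

\begin{proof}
The bound on $\|u_0\|_X$ follows from $|u_0|\le B|\phi(x/R)|$. We look for the solution in the form $u=Bw(t/T,x/R,\la e\cdot x)$, where $w(\sigma,y,\vartheta)$ is $2\pi$-periodic in $\vartheta$. It suffices to solve
\[
w_\sigma+\frac TRf'(Bw)\cdot\na_yw+T\la\,e\cdot f'(Bw)\,w_\vartheta+\tilde Aw=0,\qquad w(0)=\phi(y)\cos\vartheta .
\]
Here $\tilde A$ is the multiplier $Ta(\eta/R+j\la e)$, $(\eta,j)\in\R^n\times\mathbb Z$, which is bounded and nonnegative.

For bounded $w$, the transport coefficients and their $w$-derivatives are $O(\eps)$. Fix an integer $k>(n+3)/2$. In the $H^k$ energy estimate the term $\tilde A$ has a favorable sign. So, for small $\eps$, the classical solution exists for $0\le\sigma\le1$ with $\|w\|_{H^k}\le C$.

The semigroup $e^{-\sigma\tilde A}$ is a contraction on $H^{k-1}$, and the symbol of $\tilde A$ is at most $\eps$ on the spectrum of $w(0)$. By Duhamel's formula,
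\[
\|w(1)-w(0)\|_{L^\infty}\le C\|w(1)-w(0)\|_{H^{k-1}}\le C\eps .
\]
The function $u$ is a bounded classical solution of \eqref{CP}, so it is the entropy solution. It satisfies $|u(T)-u_0|\le C\eps B$. Since $\int_{|x|<R}u_0^2\ge cB^2R^n$ uniformly in $\la$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm.1} and \ref{thm.2}]
Since $\CN_M$ is nonincreasing, it is enough to consider $T\ge1$. In each choice below, $C_1$ is fixed large and then $c_1$ is fixed small.

First take $\la=0$, $R=C_1\sqrt T$ and $B=c_1R^{-n}$. Lemma \ref{lem.low} applies, $\|u_0\|_X\le M$, and so $\CN_M(T)\ge cT^{-n/2}$.

Next let $\ga'=\max\{\ga_*,n/(n\nu+1)\}$ and take
\[
\la=C_1T^{1/\be},\qquad R=T^{\ga'/n},\qquad B=c_1T^{-\ga'} .
\]
The hypotheses of Lemma \ref{lem.low} hold because $d\ga'\ge1+1/\be$ and $(\nu+1/n)\ga'\ge1$. Again $\|u_0\|_X\le M$, and $\CN_M(T)\ge cT^{-\ga'}$.

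If $n=1$, then $\ga'=\ga_*$, which completes the proof of Theorem \ref{thm.1}. If $n\ge2$, then $\ga'<n/2$ exactly when $\ga_*<n/2$, that is, when $(s-1)(nd-2)>1$. This completes the proof of Theorem \ref{thm.2}.
\end{proof}

\section{Appendix}

Here we prove Lemma \ref{lem.loc}. The arguments adapt those of \cite{LPT,Si} to an unbounded source. We write $z=(t,x)$ and $b=(1,b_B)$.

\begin{lemma}\label{lem.av}
Let $1\le k<k'\le4$. Let $\psi\in C_c^\infty((k,k'))$ be nonnegative with integral one, and put $\Psi(v)=\int_0^v\psi$. Let $0\le\zeta\le1$ be smooth with compact support $Z\subset Q_5$, and let $P=1+\|\na\zeta\|_\infty+\|\psi\|_{C^1}$. There is $\alpha\in(0,1)$, depending only on $\theta$, such that
\[
\|\zeta\Psi(w)\|_{H^\alpha(\R^{n+1})}^2\le CP^2S',\qquad
S'=\int_{Z\cap\{w>k\}}(1+|G|)+\tilde\mu(Z\times[k,k']).
\]
\end{lemma}

\begin{proof}
Put $h=\zeta\psi(v)\one_{v<w}$ and $g=\int h\,dv=\zeta\Psi(w)$, so that $0\le g\le1$. By \eqref{kin}, $b\cdot\na_zh=m_0+\pa_vm_1$, where
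\[
m_0=(b\cdot\na\zeta)\psi\one_{v<w}+\zeta\psi G\de_{v=w}-\zeta\psi'\tilde\mu,\qquad m_1=\zeta\psi\tilde\mu .
\]
The total masses of $m_0$ and $m_1$, as well as $\|h\|_{L^2}^2$ and $\|g\|_{L^2}^2$, are at most $CP^2S'$.

In this proof $\pi_\la$ acts in the variable $z$. For $\la\ge1$ set $\varphi=\pi_\la^2g$, $\eps=\la^{-3/4}$ and
\[
\Xi(z,v)=\int_0^\infty e^{-\sigma}\varphi(z+\sigma\eps b(v))\,d\sigma .
\]
Then $\Xi-\eps b\cdot\na_z\Xi=\varphi$, $|\Xi|\le C$ and $|\pa_v\Xi|\le C\eps\la$. By Plancherel's theorem and \eqref{sub},
\[
\|\Xi\|_{L^2(\R^{n+1}\times[-4,4])}\le C(\eps\la)^{-\theta/2}\|g\|_{L^2}.
\]
Consequently,
\begin{align*}
\|\pi_\la g\|_{L^2}^2=\iint h\varphi&=\iint h\,\Xi+\eps\lag m_0+\pa_vm_1,\Xi\rag\\
&\le CP^2S'\big(\la^{-\theta/8}+\la^{-1/2}\big).
\end{align*}
Any $0<\alpha<\theta/16$ will do.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.loc}]
We treat the positive values of $w$. The negative values are treated by passing to $-w$.

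(i) Let $g=\zeta\Psi(w)$ with $(k,k')=(1,2)$, where $\zeta=1$ on $Q_2$ and $Z\subset Q_3$. The set $\{g\neq0\}$ has measure at most $S$. By the Cauchy-Schwarz inequality and Lemma \ref{lem.av}, $\|g-g(\cdot-y)\|_{L^1}\le C|y|^\alpha S$. Hence $\|g-\varrho_\de*g\|_{L^1}\le C\de^\alpha S$. Also $|g-\varrho_\de*g|\le\one_{Q_4}$. It follows that
\begin{align*}
|Q_2\cap\{w>2\}|&\le\int gw=\int g\,(\varrho_\de*w)+\int(g-\varrho_\de*g)w\\
&\le\int_{Q_4\cap\{w>1\}}|\varrho_\de*w|+C\eps^{-1}\de^\alpha S+\int_{Q_4\cap\{|w|>1/\eps\}}|w| .
\end{align*}
For small $\de$ this proves (i).

(ii) Put $k_j=4-2^{1-j}$ and $Q^j=Q_{1+2^{-j}}$. Define
\begin{gather*}
\rho_j(t)=|\{x:(t,x)\in Q^j,\ w>k_j\}|,\qquad V_j=\int\rho_j\,dt,\\
Y_j=\int\big(1+\|G(t)\|_{L^\infty((-5,5)^n)}\big)\rho_j(t)\,dt .
\end{gather*}
By H\"older's inequality,
\begin{equation}\label{Y}
Y_j\le C\|\rho_j\|_\infty^{1/r}V_j^{1-1/r}.
\end{equation}
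Use \eqref{ent} with an entropy which vanishes for $v\le k_j$ and satisfies $0\le\eta''\le1$, with $\eta''=1$ for $v\ge(k_j+k_{j+1})/2$. Testing with a cutoff between $Q^{j+1}$ and $Q^j$ gives
\[
\|\rho_{j+1}\|_\infty+\tilde\mu(Q^{j+1}\times[k_{j+1},\infty))\le C^{j+1}Y_j .
\]
Apply Lemma \ref{lem.av} with the levels $k_{j+1},k_{j+2}$ and a cutoff between $Q^{j+2}$ and $Q^{j+1}$. By Sobolev's embedding, $V_{j+2}\le(C^{j+1}Y_j)^{1+\sigma}$ for some $\sigma>0$. Then \eqref{Y} yields
\[
Y_{j+2}\le C^{j+1}Y_j^{1+\sigma(1-1/r)},\qquad Y_0\le CV_0^{1-1/r}.
\]
If $V_0$ is small, then $Y_{2j}\to0$, and so $w\le4$ on $Q_1$.

Thus $\|w\|_{L^\infty(Q_1)}>4$ implies $|Q_2\cap\{|w|>2\}|\ge c$, with $c$ depending on $r$ and $\Lambda$. Moreover $S\le C$, by \eqref{ent} with $\eta=w^2/2$ on $Q_5$. Apply (i) with $\eps<1/\Lambda$ so small that $\eps S\le c/2$. We obtain $\int_{Q_4}|\varrho_\de*w|\ge c'$ for all $\de\le\de(\eps)$, and it remains to take $\de\le c'$.
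\end{proof}

\end{document}
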